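\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={14.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cone}{\mathbf{C}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\foa}{\mathfrak{a}}
\newcommand{\fob}{\mathfrak{b}}
\newcommand{\foj}{\mathfrak{j}}
\newcommand{\fon}{\mathfrak{n}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\fou}{\mathfrak{u}}
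\newcommand{\foL}{\mathfrak{L}}
\newcommand{\foW}{\mathfrak{W}}
\newcommand{\foX}{\mathfrak{X}}
\newcommand{\foY}{\mathfrak{Y}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Theta functions by lifting]
{A short construction of theta functions\\ from wall structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Hacking and Siebert proved that a consistent wall structure defines a
flat projective family whose homogeneous coordinate ring has a canonical basis
of theta functions. We give a short proof of this theorem in its original
generality. A theta function is characterized by a list of its coefficients and
is constructed by lifting it one order at a time. Each step is a Mittag-Leffler
problem on the toric components of the central fibre. The expansion in broken
lines is deduced afterwards. No broken line is ever deformed, and no computation
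of cohomology or depth is needed.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

The mirror constructions of Gross and Siebert \cite{GS1} and of Gross, Hacking
and Keel \cite{GHK} proceed by deforming a union $X_0$ of toric varieties. The
moment polyhedra of the components form a complex $B$, and a \emph{wall
structure} on $B$ prescribes a deformation $\foX^\circ$ of $X_0$ away from the
strata of codimension two. Gross, Hacking and Siebert showed that if the wall
structure is consistent, then $\foX^\circ$ extends to a flat projective family,
and the homogeneous coordinate ring of this family has a canonical basis, the
\emph{theta functions}. This is their Main Theorem \cite[Theorem~4.12]{GHS},
restated below as Theorem~\ref{Thm: Main}. Its principal application is the
following.

\begin{theorem}[{\cite[Theorem~0.1]{GHS}}]
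\label{Thm: GS}
Let $\foX$ be a canonical degeneration of varieties with effective
anticanonical class as constructed in \cite{GS1}, with central fibre $X_0$ and
intersection complex $B$. Let $L$ be an ample line bundle on $X_0$ inducing on
each component the polarization given by the corresponding cell of $B$. Then $L$
extends canonically to an ample line bundle $\shL$ on $\foX$, and for each
$d\ge1$ the module $\Gamma(\foX,\shL^d)$ is free, with a canonical basis
$\vartheta_m$, $m\in B(\frac1d\ZZ)$.
\end{theorem}

In \cite{GHS} a theta function is defined one chart at a time, as a sum over the
\emph{broken lines} of \cite{Gr} that end at a chosen point. The difficulty is
to show that these sums fit together. This is done by the method of Carl,
Pumperla and Siebert \cite[\S4]{CPS}: one moves the endpoint, describes the
polyhedral families in which the broken lines move, and matches up the
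contributions of those that run into a cell of codimension two.
Theorem~\ref{Thm: GS} needs in addition the local construction of
\cite[Proposition~3.2]{CPS}. The passage to a projective family then uses the
affine geometry of a cone and of a truncated cone over $B$, a local cohomology
computation establishing Serre's condition $S_2$, and flatness criteria from
\cite{GHK}. Other arguments are available in particular settings. For scattering
diagrams in a vector space, Mandel \cite{Ma} uses counts of tropical curves,
while Leung, Ma and Young \cite{LMY} solve a Maurer--Cartan equation and study
its asymptotics. For the canonical wall structure of a log Calabi-Yau pair,
Gross and Siebert \cite{GS2} use punctured Gromov-Witten invariants. We know of
no other proof for general wall structures.

The purpose of this paper is to give a shorter proof of both theorems. We
construct the theta functions first and identify them with sums over broken
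lines afterwards.

Here is the argument in outline. Each index $m$ of a theta function determines a
linear form $\lambda_m$ on global sections, the coefficient of $z^m$ in a chart
adjacent to $m$. We define the $\vartheta_m$ as the dual basis. Suppose
$\vartheta_m$ is known to some order. Consistency allows us to lift it to the
next order near each stratum of codimension at most two. On a toric component of
$X_0$ these local lifts prescribe polar parts along the toric divisors. The
prescriptions are compatible, because the facets of a polyhedron visible from a
point are connected in codimension one. The coefficients without a pole are
exactly those prescribed by the forms $\lambda$. This determines a lift on each
component, and a comparison of coefficients shows that the lifts glue
(Theorem~\ref{Thm: existence}). Broken lines appear when one computes a
coefficient of a section by following a ray and applying the gluing rule at each
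wall (Proposition~\ref{Prop: broken lines}).

Consistency in codimension two thus enters only through the existence of local
lifts. For the degenerations of \cite{GS1} these exist simply because the
deformation is already defined on all of $X_0$. So Theorem~\ref{Thm: GS} needs
no broken lines at all.

Several ingredients are not new. The definitions and the statements of both
theorems are from \cite{GHS}, as are the extraction of roots in
Lemma~\ref{Lem: all degrees} and the filtration argument in
Lemma~\ref{Lem: lowest order}. The use of theta functions to fill in the strata
of codimension two is due to \cite{GHK}. The forms $\lambda_m$ are the usual
tool for expanding a function in theta functions once these are known to exist,
see \cite[\S2.4]{GHK}, \cite[\S6]{GHKK}, \cite[Theorem~3.24]{GHS}, and
\cite[\S2.3]{BCL} for a recent account. Solving for theta functions before
comparing with broken lines is also the order followed, by analytic means, in
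\cite{LMY}. What we add is the existence proof of Theorem~\ref{Thm: existence}
and the resulting route to the two theorems.

Sections~\ref{Sect: geometry} and~\ref{Sect: walls} set up the objects, with
gluing data included from the start. Section~\ref{Sect: functions} constructs
the theta functions and Section~\ref{Sect: main} proves the Main Theorem. These
sections use only standard commutative algebra and toric geometry. The appendix
recalls the construction of \cite{GS1} and deduces Theorem~\ref{Thm: GS}.

%===========================================================
\section{The affine geometry and the central fibre}
\label{Sect: geometry}

\subsection{Polyhedral pseudomanifolds}

Let $(B,\scrP)$ be a polyhedral pseudomanifold of dimension $n\ge1$ as in
\cite[Construction~1.1]{GHS}. We may assume that $B$ is connected. Thus $\scrP$
is a finite set of convex lattice polyhedra, the \emph{cells}, possibly
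unbounded but each with a vertex.\footnote{Finiteness and the existence of
vertices are tacit in \cite{GHS}, where they are needed for the projectivity of
$X_0$ and for the definition of the barycentric subdivision.} They are glued
along faces by integral affine maps, and each embeds in the resulting space $B$.
Every cell is a face of an $n$-cell. Every $(n-1)$-cell lies in two $n$-cells or
in one, and is called an \emph{interior} or a \emph{boundary} cell accordingly.
Finally, removing a cell $\tau$ with $\dim\tau\le n-2$ does not disconnect $B$
near an interior point of $\tau$. Descending induction on $\dim\tau$ then gives:
\begin{equation}
\label{Eqn: chains}
\parbox{0.84\textwidth}{Any two $n$-cells containing $\tau$ are joined by a
chain of $n$-cells in which neighbours share an $(n-1)$-cell containing $\tau$.}
\end{equation}
The letter $\sigma$ always denotes an $n$-cell and $\rho$ an $(n-1)$-cell.

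For a rational polyhedron $\foa$ in a cell, let $\cone\foa$ be the closure of
$\RR_{\ge0}(\foa\times\{1\})$, and let $M_\foa$ be the lattice of integral
vectors in its span. The last coordinate is called the \emph{degree}. The
vectors of degree zero form the tangent lattice $\Lambda_\foa\subseteq M_\foa$.
The cones $\cone\sigma$ glue to a space $\cone B$.

We say that $m\in M_\tau$ has a \emph{pole} along a facet $\omega$ of $\tau$ if
the inner normal of $\cone\omega\subseteq\cone\tau$ is negative on $m$. A
Laurent polynomial has a pole along $\omega$ if one of its exponents does. A
vector of non-negative degree lies in $\cone\tau$ if and only if it has no
poles. The next lemma is a familiar property of the visible facets of a
polyhedron, compare \cite{BM}.

\begin{lemma}
\label{Lem: visible}
Let $m\in M_\sigma$ with $\deg m\ge0$. Any two facets of $\sigma$ along which
$m$ has a pole are joined by a chain of such facets in which neighbours share an
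$(n-2)$-cell.
\end{lemma}

\begin{proof}
Let $K=\cone\sigma\cap\{\deg>0\}$ and assume that $m$ has a pole. Every ray
$p+\RR_{\ge0}m$ with $p\in K$ has a last point in $K$. These last points form
the union of the sets $\cone\rho\cap K$ over the facets $\rho$ in question.
Projection along $m$ maps this union homeomorphically onto the image of $K$,
which is convex of dimension $n$. A general segment joining the images of two of
the sets $\cone\rho\cap K$ misses the images of the cones over cells of
dimension at most $n-3$. It therefore traces out the required chain.
\end{proof}

\subsection{Monomials and the scheme $X_0$}
\label{Subsect: monomials}

Fix a Noetherian $\QQ$-algebra $R$ and a nilpotent ideal $\fon\subseteq R$, and
put $R_0=R/\fon$. In \cite{GHS} one has $R=A[Q]/I$ and $\fon=I_0/I$, and
$\QQ\subseteq A$ is a hypothesis of the Main Theorem.

Fix also \emph{gluing data}, that is, homomorphisms
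$s_{\tau\omega}:M_\omega\to R^\times$ for $\omega\subseteq\tau$, with
$s_{\tau'\tau}s_{\tau\omega}=s_{\tau'\omega}$ on $M_\omega$. We always regard
$R[M_\omega]$ as a subring of $R[M_\tau]$ by means of
$z^m\mapsto s_{\tau\omega}(m)z^m$. The case $s=1$ is that of
\cite[Theorem~4.12]{GHS}. The general case is that of projective gluing data in
\cite[\S5.2]{GHS}, and is needed for Theorem~\ref{Thm: GS}.

\begin{construction}
\label{Constr: X0}
For cells $\tau\subseteq\omega$ let $P_{\tau\omega}$ be the set of
$m\in M_\omega$ with no pole along any facet of $\omega$ containing $\tau$. We
also allow $\tau=\emptyset$, and then put
$P_{\emptyset\omega}=\cone\omega\cap M_\omega$. Identify elements under the
inclusions of faces to obtain sets
\[
P_\tau=\varinjlim_{\omega\supseteq\tau}P_{\tau\omega},\qquad P=P_\emptyset.
\]
The elements of $P$ are the \emph{asymptotic monomials} on $\cone B$. Those of
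degree $d>0$ correspond to the points of $B(\frac1d\ZZ)$, and those of degree
zero are the asymptotic monomials on $B$.

If $\tau\ne\emptyset$ or $\deg m>0$, all representatives of $m\in P_\tau$ come
from a single one on a smallest cell. An element of $P$ of degree zero can have
several representatives on one cell. Their number is finite, since they are
related by lattice isomorphisms between faces of the recession cones of the
cells, and these cones are strictly convex.

For $m\in P_\tau$ we rescale the monomials of its representatives by units so
that they correspond under the inclusions $R[M_\omega]\subseteq R[M_{\omega'}]$.
This is possible if $s=1$, if $m=0$, or if there is a smallest cell, on which we
keep the standard monomial. In the remaining case it is an assumption, made also
in \cite[\S5.2]{GHS} in order to define $\vartheta_m$. Coefficients at
representatives of $m$ always refer to the rescaled monomials.

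Now define graded rings
\[
R_0[P_\tau]=\varprojlim_{\omega\supseteq\tau}R_0[P_{\tau\omega}],
\]
where the map to a face kills the monomials outside that face. The ring
$R_0[P_\tau]$ has a basis $z^m$, $m\in P_\tau$, the component of $z^m$ on
$\omega$ being the sum of the monomials that represent $m$ there. The central
fibre is $X_0=\Proj R_0[P]$, the union of the toric varieties of the cells.
\end{construction}

\begin{lemma}
\label{Lem: X0}
The $R_0$-algebra $R_0[P]$ is finitely generated. If $m\in P$ lies in the
relative interior of $\cone\tau$, then $R_0[P][(z^m)^{-1}]=R_0[P_\tau]$.
\end{lemma}

\begin{proof}
If $m_1,\ldots,m_r$ are the representatives on $\sigma$ of some $m\in P$, then
$z^{km}$ has component $\sum_i (z^{m_i})^k$ on $\sigma$, up to a unit. By
Newton's identities each $z^{m_i}$ is integral over $R_0[P]$. So the finitely
generated algebra $\prod_\sigma R_0[P_{\emptyset\sigma}]$ is integral over its
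subalgebra $R_0[P]$, and the Artin--Tate lemma gives the first claim. For the
second, inverting $z^m$ turns $R_0[P_{\emptyset\omega}]$ into
$R_0[P_{\tau\omega}]$ if $\omega\supseteq\tau$ and into zero otherwise, and
localization commutes with finite limits.
\end{proof}

Hence $X_0$ is covered by the affine open sets $U_\tau=\Spec R_0[P_\tau]_0$,
where a subscript $0$ on a graded ring denotes the part of degree zero. The set
$U_\tau$ is the union of the torus orbits of the cells containing $\tau$, so
$U_\tau\cap U_{\tau'}$ is the union of the $U_\omega$ with
$\omega\supseteq\tau\cup\tau'$. The dense open set
$X_0^\circ=\bigcup_\rho U_\rho$ is the complement of the strata of codimension
two.

%===========================================================
\section{Wall structures}
\label{Sect: walls}

\subsection{Walls, slabs and consistency}

\begin{definition}
Consider a finite rational polyhedral decomposition of $B$ refining $\scrP$. Its
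$n$-cells $\fou$ are \emph{chambers} and its $(n-2)$-cells $\foj$ are
\emph{joints}. An $(n-1)$-cell is a \emph{slab} $\fob$ if it lies in some
$\rho$, and otherwise a \emph{wall} $\fop$. A \emph{wall structure} $\scrS$ is
such a decomposition together with Laurent polynomials
\[
f_\fop\in1+\fon[\Lambda_\fop],\qquad F_\fob\in\fon[\Lambda_\rho]
\]
for all walls $\fop$ and all slabs $\fob$ in interior cells $\rho$.
\end{definition}

We consider families $g=(g_\fou)$ of Laurent polynomials, with
$g_\fou\in R[M_\sigma]$ for $\fou\subseteq\sigma$. Such a family is called
\emph{regular} along a wall or slab if the appropriate one of the following
three conditions holds.

Let a wall $\fop\subseteq\sigma$ separate $\fou$ from $\fou'$. Let
$\nu:M_\sigma\to\QQ$ be the linear form that vanishes on $\cone\fop$, is
non-negative on $\cone\fou$, and satisfies $\nu(\Lambda_\sigma)=\ZZ$. The
condition is
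\begin{equation}
\label{Eqn: wall}
g_{\fou'}=\theta_{\fou'\fou}(g_\fou),\qquad\text{where }\
\theta_{\fou'\fou}(z^m)=f_\fop^{\nu(m)}z^m.
\end{equation}
Rational powers are given by the binomial series, which terminates.

For every $\rho\subseteq\sigma$ fix a vector in $\Lambda_\sigma$ that generates
$\Lambda_\sigma/\Lambda_\rho$ and points into $\sigma$, and write $Z$ for its
monomial. Let a slab $\fob\subseteq\rho$ separate $\fou\subseteq\sigma$ from
$\fou'\subseteq\sigma'$. Expand $g_\fou=\sum a_iZ^i$ and
$g_{\fou'}=\sum a'_i{Z'}^i$ with $a_i,a'_i\in R[M_\rho]$. The condition is
\begin{equation}
\label{Eqn: slab}
a'_{-i}=F_\fob^i\,a_i,\qquad a_{-i}=F_\fob^i\,a'_i\qquad\text{for all }i\ge0.
\end{equation}
Here we put $\theta_{\fou'\fou}(aZ^i)=aF_\fob^i{Z'}^{-i}$ for $a\in R[M_\rho]$
and $i\ge0$. Then \eqref{Eqn: slab} is compatibility with both
$\theta_{\fou'\fou}$ and $\theta_{\fou\fou'}$. The pairs $(g_\fou,g_{\fou'})$
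satisfying it form a subring $A_\fob$ of $R[M_\sigma]\times R[M_{\sigma'}]$.
Indeed, on the basis $1,Z^i,{Z'}^i$ ($i>0$) one sees that
$Z\mapsto(Z,F_\fob/Z')$, $Z'\mapsto(F_\fob/Z,Z')$ defines an isomorphism
\begin{equation}
\label{Eqn: slab ring}
R[M_\rho][Z,Z']/(ZZ'-F_\fob)\simeq A_\fob .
\end{equation}

Finally, if a slab $\fob\subseteq\fou$ lies in a boundary cell $\rho$, the
condition is that $g_\fou$ has no pole along $\rho$. In this case we put
$A_\fob=R[M_\rho][Z]$.

\begin{remark}
In degree zero these are the rings and gluing maps of \cite[\S2.3]{GHS}. Taken
in all degrees, they are those of the wall structure $\cone\scrS$ on $\cone B$
\cite[Definition~4.7]{GHS}. Our $F_\fob$ is the product $f_\fob z^\kappa$ of the
slab function and the kink monomial of \cite{GHS}, multiplied by an invertible
monomial. This factor absorbs the parallel transport across $\rho$ and the
values of the open gluing data on $Z$ and $Z'$. The affine structure across
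$\rho$ and the piecewise affine function of \cite{GHS} play no other role.
\end{remark}

\begin{definition}[{\cite[Definitions~2.13 and~2.14]{GHS}}]
\label{Def: consistency 01}
The wall structure is \emph{consistent in codimensions zero and one} if the
following hold.
\begin{enumerate}
\item[(0)] If a joint meets $\Int\sigma$, the composition of the maps
\eqref{Eqn: wall} around it is the identity on $R[\Lambda_\sigma]$.
\item[(1)] If a joint meets $\Int\rho$ and separates slabs
$\fob_1,\fob_2\subseteq\rho$, the compositions of the maps \eqref{Eqn: wall}
leading around it from $\fob_1$ to $\fob_2$, one on each side of $\rho$, carry
$(A_{\fob_1})_0$ onto $(A_{\fob_2})_0$.
\end{enumerate}
\end{definition}

For a boundary cell $\rho$, condition (1) is built into the definition of a wall
in \cite{GHS}, which forbids the functions $f_\fop$ involved to have a pole
along $\rho$.

\begin{lemma}
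\label{Lem: all degrees}
Conditions \textup{(0)} and \textup{(1)} imply the same statements for the
graded rings $R[M_\sigma]$ and $A_\fob$.
\end{lemma}

\begin{proof}
Let $\theta$ be the map in question for a joint $\foj$. Choose $v\in M_\foj$ of
degree $a>0$, and choose $w$ of degree one in $M_\sigma$ or $M_\rho$,
respectively. The graded rings arise from their parts of degree zero by
adjoining $z^{\pm w}$. Put $u=\theta(z^w)/z^w$. Since $\theta$ fixes $z^v$, we
have $u^a=\theta(z^{aw-v})/z^{aw-v}$, and $aw-v$ has degree zero. So $u^a=1$ in
case (0) and $u^a\in A_{\fob_2}$ in case (1). As $u-1$ is nilpotent, the
binomial series expresses $u^{\pm1}$ as rational polynomials in $u^a$. Hence
$u=1$ in case (0), and $u$ is a unit of $A_{\fob_2}$ in case (1).
\end{proof}

\subsection{Rings of regular families}

From now on $\scrS$ is consistent in codimensions zero and one.

\begin{construction}
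\label{Constr: rings}
For a cell $\tau$, consider families indexed by the chambers in the $n$-cells
containing $\tau$. Let $A_\tau$ be the graded ring of those families that are
regular along all walls in these cells, and along all slabs in the $(n-1)$-cells
containing $\tau$. Let $S=A_\emptyset$ be the ring of families indexed by all
chambers that are regular everywhere and have only terms of non-negative degree.
There are restriction maps $A_\tau\to A_\omega$ for $\tau\subseteq\omega$. We
write $g_\sigma$ for the image of $g$ in $A_\sigma$.

The complement in $\Int\sigma$ of finitely many polyhedra of codimension three
is simply connected, and any two slabs in $\rho$ are linked through joints
meeting $\Int\rho$. So by Lemma~\ref{Lem: all degrees} the projections
\begin{equation}
\label{Eqn: charts}
A_\sigma\longrightarrow R[M_\sigma],\qquad A_\rho\longrightarrow A_\fob
\end{equation}
to any one chamber in $\sigma$, or any one slab in $\rho$, are isomorphisms. If
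$\foj$ is a joint in an $(n-2)$-cell $\tau$, it follows that an element of
$A_\tau$ is the same as a family on the chambers containing $\foj$ that is
regular along the walls and slabs containing $\foj$.

By \eqref{Eqn: slab ring}, $A_\rho\to A_\sigma$ is the localization at $Z$. The
scheme $\foX^\circ$ of \cite{GHS} is obtained by gluing the $\Spec(A_\rho)_0$
along the $\Spec(A_\sigma)_0$. Modulo $\fon$ the rings $A_\rho$ and $A_\sigma$
become $R_0[P_\rho]$ and $R_0[P_\sigma]$. So $\foX^\circ$ is a deformation of
$X_0^\circ$, and
\begin{equation}
\label{Eqn: sections}
\Gamma(\foX^\circ,\shO_{\foX^\circ})=S_0,\qquad
\Gamma(U_\tau\cap X_0^\circ,\shO_{\foX^\circ})=(A_\tau)_0.
\end{equation}
The corresponding scheme $\foY^\circ$ for $\cone\scrS$ is obtained by gluing
along the $\Spec A_\sigma$ the charts $\Spec A_\rho$, together with a chart
$\Spec(A_\sigma)_{\ge0}$ whenever $\cone\sigma$ has a facet in degree zero.
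\end{construction}

\begin{lemma}
\label{Lem: lowest order}
Let $\tau$ be a cell or empty. The following statements hold, and they also hold
in each degree separately.
\begin{enumerate}
\item[(a)] If $g\in A_\tau$ has coefficients in $\fon^k$, then
$g\equiv\sum_{m\in P_\tau}c_mz^m$ modulo $\fon^{k+1}$, with $c_m\in\fon^k$. In
particular there is a reduction map $A_\tau\to R_0[P_\tau]$.
\item[(b)] Elements $g_m\in A_\tau$ reducing to $z^m$, one for each
$m\in P_\tau$, form an $R$-basis.
\item[(c)] A map of $R$-modules $A'\to A_\tau$ that induces an isomorphism
$A'/\fon A'\to R_0[P_\tau]$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Work modulo $\fon^{k+1}$. Then \eqref{Eqn: wall} says that $g_\fou$ depends
only on the cell $\sigma\supseteq\fou$. The conditions at the slabs say that
there is no pole along any $\rho\supseteq\tau$, and that the terms with
exponents in $M_\rho$ agree on the two sides of an interior such $\rho$. So the
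exponents on $\sigma$ lie in $P_{\tau\sigma}$, and by \eqref{Eqn: chains} all
representatives of an element of $P_\tau$ have the same coefficient.

(b) In the situation of (a), $g-\sum c_mg_m$ has coefficients in $\fon^{k+1}$.
So the $g_m$ span. If $\sum c_mg_m=0$ with all $c_m\in\fon^k$, reduction modulo
$\fon^{k+1}$ shows that all $c_m\in\fon^{k+1}$. So they are independent.

(c) By (b), $A_\tau$ is free and $A_\tau/\fon A_\tau=R_0[P_\tau]$. The map is
surjective because $\fon$ is nilpotent. It therefore splits, so its kernel $N$
satisfies $N=\fon N$ and vanishes.
\end{proof}

The proof of (a) also shows that
\begin{equation}
\label{Eqn: Y}
\Gamma(\foY^\circ,\shO_{\foY^\circ})=S.
\end{equation}
Indeed, we need only exclude non-zero functions of negative degree. The
exponents on $\sigma$ of the lowest order terms of such a function would satisfy
all facet inequalities of $\cone\sigma$, which is impossible.

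The next definition isolates what we use in codimension two.
Lemma~\ref{Lem: consistent liftable} will show that it follows from consistency
in the sense of \cite{GHS}.

\begin{definition}
A wall structure is \emph{liftable} if it is consistent in codimensions zero and
one, and $(A_\tau)_0\to R_0[P_\tau]_0$ is surjective for every $(n-2)$-cell
$\tau$.
\end{definition}

If $\scrS$ is liftable, so is its reduction over $\bar R=R/\fon^k$, $k\ge1$.
Denote the rings of this reduction by $\bar A_\tau$ and $\bar S$.

\begin{lemma}
\label{Lem: local lifts}
If $\scrS$ is liftable and $\tau$ is a cell with $\dim\tau\ge n-2$, then
$A_\tau\to\bar A_\tau$ is surjective.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem: lowest order}(b) over $\bar R$, it suffices to show that
$A_\tau\to R_0[P_\tau]$ is surjective. For $\dim\tau\ge n-1$ this follows from
\eqref{Eqn: charts}. For $\dim\tau=n-2$ it holds in degree zero by assumption.
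Choose a joint $\foj\subseteq\tau$ and $v\in M_\tau$ of degree one. The constant
family $z^v$ on the chambers containing $\foj$ is regular along the walls and
slabs containing $\foj$. It defines a unit of degree one in $A_\tau$, which
gives surjectivity in all degrees.
\end{proof}

%===========================================================
\section{Canonical global functions and broken lines}
\label{Sect: functions}

\subsection{The functions $\vartheta_m$}

The cones over the chambers in $\sigma$ cover $\cone\sigma$, and the cones over
the slabs in $\rho$ cover $\cone\rho$.

\begin{lemma}
\label{Lem: lambda}
Let $g\in A_\sigma$ and $m\in\cone\sigma\cap M_\sigma$. The coefficient of $z^m$
in $g_\fou$ has the same value $\lambda_m(g)$ for all chambers
$\fou\subseteq\sigma$ with $m\in\cone\fou$. For $g\in S$ it depends only on the
class of $m$ in $P$.
\end{lemma}

\begin{proof}
Take a ball around $m$ so small that it meets $\cone\fop$ only for walls with
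$m\in\cone\fop$. A general segment in the intersection of this ball with
$\Int\cone\sigma$ leads from one of the chambers to any other through such
walls. The map \eqref{Eqn: wall} preserves the value of $\nu$ on exponents and
fixes the monomials with $\nu=0$. So it does not change the coefficient of
$z^m$.

If $g\in S$ and $m\in\cone\rho$ with $\rho$ interior, choose a slab
$\fob\subseteq\rho$ with $m\in\cone\fob$. The equation $a_0=a_0'$ in
\eqref{Eqn: slab} shows that the two sides of $\rho$ give the same value. Now
apply \eqref{Eqn: chains}.
\end{proof}

\begin{theorem}
\label{Thm: existence}
Let $\scrS$ be liftable. For each $m\in P$ there is a unique $\vartheta_m\in S$
with $\lambda_m(\vartheta_m)=1$ and $\lambda_{m'}(\vartheta_m)=0$ for all
$m'\ne m$ in $P$. It is homogeneous of degree $\deg m$ and reduces to $z^m$. The
$\vartheta_m$ form an $R$-basis of $S$.
\end{theorem}

\begin{proof}
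In Lemma~\ref{Lem: lowest order}(a) with $\tau=\emptyset$ we have
$c_m\equiv\lambda_m(g)$ modulo $\fon^{k+1}$. This gives uniqueness and shows
that $\vartheta_m$ reduces to $z^m$. The last claim then follows from
Lemma~\ref{Lem: lowest order}(b). It remains to prove existence.

Fix $m\in P$. All families and exponents in the rest of the proof are
homogeneous of degree $\deg m\ge0$. For $\mu\in\cone\sigma\cap M_\sigma$ put
$\delta_\mu=1$ if $\mu$ represents $m$, and $\delta_\mu=0$ otherwise.

If $\fon=0$, take $\vartheta_m=z^m$. Otherwise let $J$ be the last non-zero
power of $\fon$. By induction there is a solution $\bar g\in\bar S$ over $R/J$.
A \emph{local lift at $\tau$} is an element of $A_\tau$ lifting the restriction
of $\bar g$. By Lemma~\ref{Lem: local lifts}, local lifts exist at all cells of
dimension at least $n-2$. A local lift at $\tau$ restricts to one at any larger
cell.

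For a Laurent polynomial $e$, write $e^\rho\in R[M_\rho]$ for the sum of its
terms with exponents in $M_\rho$. Since $\fon J=0$, the elements of $A_\sigma$
with coefficients in $J$ are the constant families given by elements of
$J[M_\sigma]$. For the same reason:
\begin{equation}
\label{Eqn: kernel}
\parbox{0.84\textwidth}{Elements $e_\sigma\in J[M_\sigma]$, for
$\sigma\supseteq\rho$, define an element of $A_\rho$ if and only if they have no
pole along $\rho$ and, for $\rho$ interior, $e_\sigma^\rho=e_{\sigma'}^\rho$.}
\end{equation}

\smallskip
\noindent\emph{Step 1: The lift on one maximal cell.}
Let $g'_\sigma$ be any local lift at $\sigma$. We correct it to
\[
g_\sigma=g'_\sigma+\sum_\mu b_\mu z^\mu,\qquad b_\mu\in J.
\]
For $\mu\in\cone\sigma$ put $b_\mu=\delta_\mu-\lambda_\mu(g'_\sigma)$. For
$\mu\notin\cone\sigma$ choose a facet $\rho$ of $\sigma$ along which $\mu$ has a
pole, and a local lift $\ell$ at $\rho$. Let $b_\mu$ be the coefficient of
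$z^\mu$ in $\ell_\sigma-g'_\sigma\in J[M_\sigma]$.

By \eqref{Eqn: kernel}, this does not depend on $\ell$. Nor does it depend on
$\rho$. Indeed, by Lemma~\ref{Lem: visible} it suffices to compare two facets
sharing an $(n-2)$-cell $\tau$, and then a local lift at $\tau$ serves for both.
Since $\sigma$ has finitely many facets, only finitely many $b_\mu$ are
non-zero. By construction:
\begin{enumerate}
\item[(i)] $\lambda_\mu(g_\sigma)=\delta_\mu$ for all
$\mu\in\cone\sigma\cap M_\sigma$.
\item[(ii)] If $\ell$ is a local lift at a facet $\rho$ of $\sigma$, then
$g_\sigma-\ell_\sigma\in J[M_\sigma]$ has no pole along $\rho$.
\end{enumerate}

\smallskip
\noindent\emph{Step 2: The lifts glue.}
Fix $\rho$ and a local lift $\ell$ at $\rho$. We must show that the
$e_\sigma=g_\sigma-\ell_\sigma$, for $\sigma\supseteq\rho$, define an element of
$A_\rho$. By (ii) and \eqref{Eqn: kernel} it only remains to show, for $\rho$
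interior, that
\[
h=e_\sigma^\rho-e_{\sigma'}^\rho
\]
vanishes. Let $\fob\subseteq\rho$ be any slab, with adjacent chambers
$\fou\subseteq\sigma$ and $\fou'\subseteq\sigma'$. We have
$\ell_\fou^\rho=\ell_{\fou'}^\rho$ by \eqref{Eqn: slab}, so
\[
h=g_\fou^\rho-g_{\fou'}^\rho .
\]
Thus $h$ depends neither on $\fob$ nor on $\ell$. To compute its coefficient at
$\mu\in M_\rho$ we may therefore choose them to suit $\mu$.

If $\mu\in\cone\rho$, choose $\fob$ with $\mu\in\cone\fob$. By (i) the
coefficient is $\delta_\mu-\delta_\mu=0$.

If $\mu\notin\cone\rho$, then $\mu$ has a pole along some facet $\tau$ of
$\rho$. Choose $\ell$ to come from a local lift at $\tau$. Let $\rho_1$ be the
second facet of $\sigma$ containing $\tau$. Its inner normal restricts on
$M_\rho$ to an inner normal of $\tau$, so $\mu$ has a pole along $\rho_1$. By
(ii) applied to $\rho_1$, the coefficient of $z^\mu$ in $e_\sigma$ is zero. The
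same argument applies to $e_{\sigma'}$.

Hence $h=0$, and the $g_\sigma$ define an element of $S$. By (i) it is the
required $\vartheta_m$.
\end{proof}

\subsection{Broken lines}

We now compare with the two definitions of \cite{GHS} that involve broken lines,
those of the theta functions and of consistency in codimension two.

\begin{definition}[{\cite[Definition~3.3]{GHS}}]
A \emph{broken line} with asymptotic monomial $m\in P\setminus\{0\}$ and
endpoint $p$ is a path $\beta:(-\infty,0]\to\cone B$ with $\beta(0)=p$ that
stays in positive degree and avoids the cones over the joints. It is divided
into finitely many segments, running through the cones over successively
adjacent chambers $\fou_1,\ldots,\fou_r$. The $i$-th segment carries a monomial
$c_iz^{m_i}$ and has velocity $-m_i$. The first monomial is that of a
representative of $m$, and $c_{i+1}z^{m_{i+1}}$ is a non-zero term of
$\theta_{\fou_{i+1}\fou_i}(c_iz^{m_i})$.

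Let $\vartheta_m(p)$ be the sum of the final monomials of these broken lines,
and put $\vartheta_0(p)=1$.
\end{definition}

The sum is finite, because each bend and each passage through a slab multiplies
the coefficient by an element of $\fon$. For $\deg m=0$ and $p\in B\times\{1\}$
one obtains the broken lines on $B$.

\begin{proposition}
\label{Prop: broken lines}
Let $p\in\cone\fou$ lie on no rational linear hyperplane. Then every $g\in S$
satisfies
\begin{equation}
\label{Eqn: expansion}
g_\fou=\sum_{m\in P}\lambda_m(g)\,\vartheta_m(p).
\end{equation}
In particular, if $\scrS$ is liftable then $(\vartheta_m)_\fou=\vartheta_m(p)$.
\end{proposition}

\begin{proof}
Both sides have constant term $\lambda_0(g)$. Consider pairs $(p,\mu)$, with $p$
in the interior of the cone over some chamber $\fou$ and $\mu\ne0$ an exponent
of non-negative degree, such that no rational linear hyperplane contains both
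$p$ and $\mu$. Let $D(p,\mu)$ be the difference of the coefficients of $z^\mu$
on the two sides of \eqref{Eqn: expansion}. We show that $D(p,\mu)=0$ for all
such pairs.

A broken line ending at $p$ with exponent $\mu$ arrives along the ray
$p+\RR_{\ge0}\mu$. This ray misses the cones over the joints. If it stays in
$\cone\fou$, then $\mu\in\cone\fou$, the ray is the only such broken line, and
both sides have the term $\lambda_\mu(g)z^\mu$. If it leaves $\cone\fou$ through
a slab in the boundary of $B$, then $\mu$ has a pole there, there is no such
broken line, and both coefficients vanish.

Otherwise the ray passes at a point $q$ through a wall or slab $\foa$ with
second chamber $\fou'$. For an exponent $\mu'$ pointing strictly into $\fou'$,
let $t_{\mu\mu'}$ be the coefficient of $z^\mu$ in
$\theta_{\fou\fou'}(z^{\mu'})$. Only finitely many $t_{\mu\mu'}$ are non-zero,
and for small $\epsilon>0$
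\begin{equation}
\label{Eqn: recursion}
D(p,\mu)=\sum_{\mu'}t_{\mu\mu'}\,D(q+\epsilon\mu',\mu').
\end{equation}
Indeed, the coefficients of $g$ obey this recursion by \eqref{Eqn: wall} or
\eqref{Eqn: slab}, and those of the right-hand side of \eqref{Eqn: expansion}
obey it by the definition of a broken line. The new pairs again satisfy our
condition. For if a rational hyperplane contained $q$ and $\mu'$, then $q$ would
lie in a proper rational subspace of the span of $\cone\foa$. This subspace and
$\mu$ would lie in a rational hyperplane, which would contain $p$.

Now $t_{\mu\mu'}\in\fon$ unless $\foa$ is a wall and $\mu'=\mu$. A step of the
latter kind moves along the same ray to the next chamber in the same $n$-cell,
so the number of consecutive such steps is bounded. As $\fon$ is nilpotent,
iterating \eqref{Eqn: recursion} gives $D(p,\mu)=0$.
\end{proof}

The points allowed in the proposition are dense, and $\vartheta_m(p)$ is
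constant near any point that is general in the sense of
\cite[Definition~3.8]{GHS}. So the formula holds at those points too, and our
$\vartheta_m$ are the theta functions of \cite{GHS}.

Let $\foj$ be a joint in an $(n-2)$-cell $\tau$. Replace the cells, chambers,
walls and slabs containing $\foj$ by their tangent wedges along $\foj$, and
discard the others. This gives a wall structure on a space $B_\foj$ whose
asymptotic monomials are the elements $m\in P_\tau$ of degree zero. Let
$\vartheta^\foj_m(p)$ denote the sums over broken lines on $B_\foj$.

\begin{definition}[{\cite[Definition~3.9]{GHS}}]
A wall structure is \emph{consistent} if it is consistent in codimensions zero
and one and the following holds for all such $\foj$ and $m$. For general $p$ the
sum $\vartheta^\foj_m(p)$ depends only on the chamber containing $p$, and the
resulting family is compatible with the maps $\theta_{\fou'\fou}$, that is, it
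satisfies \eqref{Eqn: wall} and \eqref{Eqn: slab}.
\end{definition}

\begin{lemma}
\label{Lem: consistent liftable}
A consistent wall structure is liftable.
\end{lemma}

\begin{proof}
The family $\vartheta^\foj_m$ is also regular along the slabs in the boundary.
Indeed, suppose $\mu$ has a pole along such a slab. For $p$ close to an interior
point of the slab, the ray $p+\RR_{\ge0}\mu$ leaves $B_\foj$ without meeting
another chamber, so no broken line ends at $p$ with exponent $\mu$. By
Construction~\ref{Constr: rings} the family thus defines an element of
$(A_\tau)_0$. Modulo $\fon$ only straight lines inside one maximal wedge
contribute, so this element reduces to $z^m$.
\end{proof}

%===========================================================
\section{The projective family --- the Main Theorem}
\label{Sect: main}

The following statement contains Theorems~3.19 and~4.12 of \cite{GHS}, as well
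as their extension to gluing data in \cite[\S5.2]{GHS}.

\begin{theorem}
\label{Thm: Main}
Let $\scrS$ be a consistent wall structure on $(B,\scrP)$, or more generally a
liftable one. Then $R_\infty=\Gamma(\foX^\circ,\shO_{\foX^\circ})$ and
$S=\Gamma(\foY^\circ,\shO_{\foY^\circ})$ are free $R$-modules. They have bases
$\vartheta_m$ indexed by the asymptotic monomials on $B$ and on $\cone B$,
respectively, and given in each chamber by sums over broken lines. Moreover:
\begin{enumerate}
\item[(a)] $\foW=\Spec R_\infty$ and $\foY=\Spec S$ are flat over $R$.
\item[(b)] $S$ is a graded $R_\infty$-algebra with $\deg\vartheta_m=\deg m$ and
$S_0=R_\infty$.
\item[(c)] $\foX=\Proj S$ is flat over $R$ and proper over $\foW$, reduces to
$X_0$, and contains $\foX^\circ$ canonically as a dense open subscheme. Any flat
deformation of $X_0$ over $R$ extending $\foX^\circ$ is canonically isomorphic
to $\foX$.
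\item[(d)] $\shO_\foX(1)$ is invertible and ample, and
$S=\bigoplus_{d\ge0}\Gamma(\foX,\shO_\foX(d))$. The total space $\foL$ of
$\shO_\foX(-1)$ has $\Gamma(\foL,\shO_\foL)=S$. The resulting morphism
$\foL\to\foY$ contracts the zero section to the fixed locus of the
$\mathbb G_m$-action given by the grading, and is an isomorphism elsewhere.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem: consistent liftable}, $\scrS$ is liftable. The statements on
bases, and with them (a) and (b), follow from \eqref{Eqn: sections},
\eqref{Eqn: Y}, Theorem~\ref{Thm: existence} and
Proposition~\ref{Prop: broken lines}.

(c) Since $S$ is free with $S/\fon S=R_0[P]$, the scheme $\foX$ is flat with
reduction $X_0$. By Lemma~\ref{Lem: X0} and nilpotence of $\fon$, the
$R$-algebra $S$ is finitely generated. So $\foX$ is proper over $\foW$.

Let $\tau$ be any cell and choose $m\in P$ in the relative interior of
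$\cone\tau$. For $\omega\supseteq\tau$ of dimension $n-1$ or $n$, the function
$\vartheta_m$ is a unit in $A_\omega$, because $z^m$ is a unit in
$A_\omega/\fon A_\omega=R_0[P_\omega]$. Hence it is a unit in $A_\tau$, the
limit of these rings. Lemmas~\ref{Lem: X0} and~\ref{Lem: lowest order}(c) now
give an isomorphism of graded $S$-algebras
\begin{equation}
\label{Eqn: localization}
S[\vartheta_m^{-1}]\xrightarrow{\ \simeq\ }A_\tau .
\end{equation}
Thus $\Gamma(U_\tau,\shO_\foX(d))=(A_\tau)_d$, compatibly with restrictions.
Taking $d=0$ and $\dim\tau\ge n-1$ identifies $\foX^\circ$ with the open
subscheme of $\foX$ supported on $X_0^\circ$.

Let $\foX'$ be another deformation of $X_0$ extending $\foX^\circ$. The open set
$U_\tau$ is affine in $\foX'$, so $\Gamma(U_\tau,\shO_{\foX'})$ reduces to
$R_0[P_\tau]_0$ modulo $\fon$. By \eqref{Eqn: sections}, restriction to
$U_\tau\cap X_0^\circ$ maps this ring to $(A_\tau)_0$, and the map is an
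isomorphism by Lemma~\ref{Lem: lowest order}(c). These isomorphisms commute with
restrictions and glue to $\foX'\simeq\foX$.

(d) The sets $U_v=\{\vartheta_v\neq0\}$, for the vertices $v$ of $\scrP$, cover
$\foX$, and $\deg\vartheta_v=1$. So $\shO_\foX(1)$ is invertible and ample, and
$\shO_\foX(d)$ is its $d$-th power. By \eqref{Eqn: localization}, for $d\ge0$,
\[
\Gamma(\foX,\shO_\foX(d))=\varprojlim_{\tau\in\scrP}(A_\tau)_d=S_d .
\]
As $\foL$ is the relative spectrum of $\bigoplus_{d\ge0}\shO_\foX(d)$, we get
$\Gamma(\foL,\shO_\foL)=S$. The fixed locus in $\foY$ is the zero locus $\foW$
of the ideal $S_{>0}$, and on the zero section $\foL\to\foY$ is the structure
morphism $\foX\to\foW$. Over $U_v$ the complement of the zero section is
$\Spec S[\vartheta_v^{-1}]$. These open sets glue to $\foY\setminus\foW$.
\end{proof}

%===========================================================
\appendix
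\section{The degenerations of Gross and Siebert}

Let $\kk$ be an algebraically closed field of characteristic zero. The input of
\cite{GS1} is a locally rigid, positive, pre-polarized toric log Calabi-Yau pair
with proper components. Let $X_0$ be the underlying scheme and $(B,\scrP)$ the
intersection complex, a manifold with boundary decomposed into bounded cells. By
\cite[Theorem~3.1]{GS1} there is a sequence of structures $\scrS_k$, each
consistent to order $k$ in the sense of that paper. They define flat
deformations $X_k$ of $X_0$ over $R=\kk[t]/(t^{k+1})$, whose limit is the
degeneration $\foX$ of Theorem~\ref{Thm: GS}
\cite[\S2.6 and Proposition~2.42]{GS1}. We use the following features of this
construction.
\begin{enumerate}
\item
$X_0$ is the colimit of the toric varieties $X_\tau$ with moment polytopes
$\tau\in\scrP$. The embeddings $X_\omega\to X_\tau$ are the standard ones,
composed with torus elements determined by the gluing data
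\cite[\S1.2]{GS1}.
\item
Each chamber in $\sigma$ identifies $\Gamma(U_\sigma,\shO_{X_k})$ with
$R[\Lambda_\sigma]$. The identifications for adjacent chambers differ by the map
\eqref{Eqn: wall}, with $f_\fop\equiv1$ modulo $t$
\cite[Construction~2.24, Lemma~2.30]{GS1}.
\item
Each slab $\fob$ in an interior cell $\rho$ gives a presentation
\[
\Gamma(U_\rho,\shO_{X_k})\simeq R[\Lambda_\rho][Z,Z']/(ZZ'-F_\fob),
\]
with $F_\fob$ divisible by $t$ \cite[Lemma~2.34 and its proof]{GS1}. The
restrictions to the two adjacent chambers are the localizations at $Z$ and $Z'$,
twisted on $R[\Lambda_\rho]$ by the torus elements in (1). For a boundary cell
the ring is $R[\Lambda_\rho][Z]$.
\item
Modulo $t^{k+1}$, the structures $\scrS_{k+1}$ and $\scrS_k$ agree up to
subdivision and up to walls with function $1$ \cite[Definition~2.41]{GS1}.
\end{enumerate}
Here we subdivide $\scrS_k$ to a polyhedral decomposition of $B$, give any new
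walls the function $1$, and multiply the functions on coinciding walls.

\begin{proof}[Proof of Theorem~\ref{Thm: GS}]
Since $X_0$ carries an ample line bundle, it is quasi-compact and $\scrP$ is
finite. For each $\tau$ choose an isomorphism of $L|_{X_\tau}$ with the natural
polarization. This identifies the section ring of $L|_{X_\tau}$ with
$\kk[\cone\tau\cap M_\tau]$. Automorphisms of a line bundle on $X_\omega$ are
scalars. So by (1), restriction from $X_\tau$ to $X_\omega$ sends $z^m$ to
$s_{\tau\omega}(m)^{-1}z^m$ if $m\in\cone\omega$ and to zero otherwise, for some
character $s_{\tau\omega}$ of $M_\omega$. As restriction is transitive, these
characters are gluing data in the sense of \S\ref{Subsect: monomials}. They
extend the given ones on the $\Lambda_\omega$, and
\[
\kk[P]=\bigoplus_{d\ge0}\Gamma(X_0,L^d).
\]
The only element of $P$ of degree zero is $0$, so the assumption in
Construction~\ref{Constr: X0} is vacuous.

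By (2) and (3), $\scrS_k$ is a wall structure over $R$ with $\fon=(t)$.
Condition (0) of Definition~\ref{Def: consistency 01} holds because all chambers
in $\sigma$ describe the same ring $\Gamma(U_\sigma,\shO_{X_k})$. Condition (1)
of that definition holds because all slabs in $\rho$ describe the same ring
$\Gamma(U_\rho,\shO_{X_k})$. The scheme $\foX^\circ$ for $\scrS_k$ is therefore
the restriction of $X_k$ to $X_0^\circ$. Since $U_\tau$ is affine, every function
on $U_\tau\subseteq X_0$ lifts to $X_k$, and by \eqref{Eqn: sections} the lift
restricts to an element of $(A_\tau)_0$. So $\scrS_k$ is liftable.

Theorem~\ref{Thm: Main} now identifies $X_k$ with $\Proj S^{(k)}$, where
$S^{(k)}$ is the ring $S$ for $\scrS_k$. The ample line bundle $\shO_{X_k}(1)$
extends $L$, and the $\vartheta_m$ with $m\in B(\frac1d\ZZ)$ form a basis of the
sections of its $d$-th power. Subdivisions and walls with function $1$ change
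neither $S$ nor the forms $\lambda_m$. By (4) and the uniqueness in
Theorem~\ref{Thm: existence}, the reduction $S^{(k+1)}\to S^{(k)}$ therefore
sends $\vartheta_m$ to $\vartheta_m$. Hence the $\shO_{X_k}(1)$ define an ample
line bundle $\shL$ on $\foX$, and
\[
\Gamma(\foX,\shL^d)=\varprojlim_kS^{(k)}_d
=\bigoplus_{m\in B(\frac1d\ZZ)}\kk[[t]]\cdot\vartheta_m .
\]

Changing the isomorphism chosen for $L|_{X_\tau}$ by a scalar $c_\tau$ multiplies
$z^m\in R[M_\tau]$ by $c_\tau^{\deg m}$. These rescalings identify the two sets
of gluing conditions. So neither $\shL$ nor the lifting
$\Gamma(X_0,L^d)\to\Gamma(\foX,\shL^d)$, $z^m\mapsto\vartheta_m$, depends on the
choices.
\end{proof}

\begin{remark}
By Nakayama's lemma the ring $\bigoplus_d\Gamma(\foX,\shL^d)$ is finitely
generated over $\kk[[t]]$. Its $\Proj$ is a flat projective scheme with
completion $\foX$, and by the theorem on formal functions
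Theorem~\ref{Thm: GS} holds for this scheme as well. The proof is also unchanged
for the versions of the construction with more parameters in \cite[\S A.2]{GHS},
where $\kk[[t]]$ is replaced by a completed monoid ring $A[[Q]]$, and $X_0$ and
$L$ are defined over $A$.
\end{remark}

%===========================================================
\begin{thebibliography}{GHKK}

\bibitem[BCL]{BCL} A.~Bourget, I.~Carre\~no Bolla, Q.~Lamouret:
\emph{Generalized toric threefolds from scattering diagrams and broken lines},
preprint \texttt{arXiv:2611.00206}.

\bibitem[BM]{BM} H.~Bruggesser, P.~Mani:
\emph{Shellable decompositions of cells and spheres},
Math.\ Scand.~\textbf{29} (1971), 197--205.

\bibitem[CPS]{CPS} M.~Carl, M.~Pumperla, B.~Siebert:
\emph{A tropical view on Landau-Ginzburg models},
\texttt{arXiv:2205.07753}.

\bibitem[Gr]{Gr} M.~Gross:
\emph{Mirror symmetry for $\mathbb P^2$ and tropical geometry},
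Adv.\ Math.~\textbf{224} (2010), 169--245.

\bibitem[GHK]{GHK} M.~Gross, P.~Hacking, S.~Keel:
\emph{Mirror symmetry for log Calabi-Yau surfaces I},
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.~\textbf{122} (2015), 65--168.

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel, M.~Kontsevich:
\emph{Canonical bases for cluster algebras},
J.\ Amer.\ Math.\ Soc.~\textbf{31} (2018), 497--608.

\bibitem[GHS]{GHS} M.~Gross, P.~Hacking, B.~Siebert:
\emph{Theta functions on varieties with effective anti-canonical class},
Mem.\ Amer.\ Math.\ Soc.~\textbf{278} (2022), no.~1367;
\texttt{arXiv:1601.07081}.

\bibitem[GS1]{GS1} M.~Gross, B.~Siebert:
\emph{From real affine geometry to complex geometry},
Ann.\ of Math.~\textbf{174} (2011), 1301--1428.

\bibitem[GS2]{GS2} M.~Gross, B.~Siebert:
\emph{The canonical wall structure and intrinsic mirror symmetry},
Invent.\ Math.~\textbf{229} (2022), 1101--1202.

\bibitem[LMY]{LMY} N.C.~Leung, Z.N.~Ma, M.B.~Young:
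\emph{Refined scattering diagrams and theta functions from asymptotic analysis
of Maurer--Cartan equations},
\texttt{arXiv:1902.05765}.

\bibitem[Ma]{Ma} T.~Mandel:
\emph{Scattering diagrams, theta functions, and refined tropical curve counts},
\texttt{arXiv:1503.06183}.

\end{thebibliography}

\end{document}
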